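\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Eg}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Schmidt eigenvalues of random circuits]{Wigner--Dyson statistics of Schmidt eigenvalues for random quantum circuits of subexponential depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A brickwork circuit of independent Haar two-qubit gates is applied to an arbitrary state of $n$ qubits. We prove that from depth $\exp(n^{\alpha})$ on, for any $\alpha>3/4$, the Schmidt eigenvalues across any balanced bipartition have the bulk gap statistics of the fixed trace Laguerre unitary ensemble, namely those of the sine process. We also prove a local Marchenko--Pastur law. At this depth the $N\times N$ reduced density matrix depends on only $N^{o(1)}$ random variables.
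\end{abstract}
\maketitle

\section{Introduction and main results}

The entanglement of a bipartite pure state is determined by its Schmidt eigenvalues. Since the work of Page \cite{Page}, the uniformly distributed state has served as the model for the entanglement produced by chaotic dynamics. This paper asks whether that model remains correct at the scale of single eigenvalues for a state that is actually produced by local dynamics.

Let $n$ be even, divide $n$ qubits into two sets $A$ and $B$ of equal size, and put $N=2^{n/2}$. A unit vector
\[
|\Psi\rangle=\sum_{i,j=1}^N X_{ij}\,|e_i^A\rangle\otimes|e_j^B\rangle
\]
has reduced density matrix $XX^*$. Let $x_1\le\dots\le x_N$ be its eigenvalues multiplied by $N/4$. If $\Psi$ is uniform on the sphere, they form the fixed trace Laguerre unitary ensemble, whose limiting density is the Marchenko--Pastur law
\[
\psi(x)=\frac2\pi\sqrt{\frac{1-x}{x}},\qquad 0<x\le1 .
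\]
Liu and Zhou \cite{LZ} proved that the local correlations of this ensemble are given by the sine kernel in the bulk, and by the Airy and Bessel kernels at the edges.

A uniform state has about $2N^2$ degrees of freedom, so local gates need exponential time to prepare it. The standard model of local chaotic dynamics is the \emph{Haar brickwork circuit}. The qubits lie on a ring. One period applies independent Haar elements of $U(4)$ to the pairs $(1,2),(3,4),\dots$ and then to the pairs $(2,3),\dots,(n,1)$. The depth is the number of periods. Chamon, Hamma, Mucciolo and Shaffer \cite{CHM,SCHM} found numerically that states produced by universal random circuits have Wigner--Dyson spacings in their Schmidt spectrum. These spacings are now a common diagnostic of complex entanglement; see for instance \cite{ZYHC,PHW}.

The rigorous comparisons between circuits and uniform states rest on moments. Circuits of depth polynomial in $n$ and $t$ reproduce the Haar moments of degree $t$ \cite{BHH,Haf}, and the relevant spectral gap does not depend on $t$ \cite{BH}. This yields the global density $\psi$, and it has recently led to the Porter--Thomas law for a single output probability \cite{SH,Hung}. However, a polynomial that resolves the bulk spacing has degree at least of order $N$. A direct comparison of moments therefore stops at depth $2^{n/2}$. We remove this exponential barrier.

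Let $y_i=N\int_0^{x_i}\psi$ be the unfolded eigenvalues. Let $(\mathsf s_j)_{j\in\mathbb Z}$ be the gaps, under the Palm measure, of the determinantal process with kernel $\sin\pi(x-y)/\pi(x-y)$. The law of $\mathsf s_1$ is the Gaudin--Mehta distribution. In both theorems the initial state and the set $A$ of $n/2$ qubits are deterministic and otherwise arbitrary.

\begin{theorem}\label{main}
Fix $\alpha\in(3/4,1)$, $\kappa>0$, and a bounded continuous function $F$ on $\mathbb R^k$. Let $\Psi$ be the output of a Haar brickwork circuit of depth at least $\exp(n^\alpha)$. Let $I\subset[\kappa N,(1-\kappa)N]$ be an interval of at least $\exp(n^\alpha)$ integers. Then, as $n\to\infty$,
\[
\frac1{|I|}\sum_{i\in I}F(y_{i+1}-y_i,\dots,y_{i+k}-y_{i+k-1})\longrightarrow\mathbb E F(\mathsf s_1,\dots,\mathsf s_k)
\quad\text{in probability.}
\]
\end{theorem}

\begin{theorem}\label{local}
For the same circuits, with probability tending to one,
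\[
\#\{i:x_i\in J\}=(1+o(1))\,N\int_J\psi
\]
uniformly over intervals $J\subset[\kappa,1-\kappa]$ of length at least $\exp(n^\alpha)/N$.
\end{theorem}

Letting $\kappa\to0$ in Theorem \ref{main} shows that the spacing histogram of a single circuit converges to the Gaudin--Mehta law. We know of no earlier proof of Wigner--Dyson statistics for the Schmidt spectrum of a local circuit of depth $2^{o(n)}$. One expects polynomial depth to suffice. We do not prove this, and we do not treat the two edges.

The proof inserts $m=N^{o(1)}$ one-qubit rotations into the circuit, which does not change its law, and lets their angles perform a Brownian motion. Meanwhile we shrink a spectral window along a characteristic. Such flows are used in \cite{HL,SW}, and for products of resolvents in \cite{CEH}. The gain for centred observables in Lemma \ref{L2} is modelled on eigenstate thermalization for Wigner matrices \cite{CES}. In those works the driving noise is that of a full Gaussian matrix, whereas ours has only $m$ components. Its covariance starts as a quantum expander in the sense of \cite{Has}. The main new step is to show that its restriction to the window \emph{remains} an expander as the window shrinks. Once the window holds fewer than $\sqrt m$ eigenvalues, the noise acts like a Gaussian unitary (GUE) matrix on most small blocks, and a theorem of Landon and Yau \cite{LY} applies.

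Section 2 introduces the quantities to be propagated and estimates them at the initial scale. Section 3 carries the estimates to small scales and proves Theorem \ref{local}. Section 4 proves Theorem \ref{main}. We use the noncommutative Khintchine and matrix Bernstein inequalities freely \cite{Tropp}. The former says that a centred Gaussian $d\times d$ matrix $\Xi$ satisfies
$(\mathbb E\|\Xi\|^q)^{1/q}\le C\sqrt{q+\log d}\,\|\mathbb E\,\Xi\Xi^*+\mathbb E\,\Xi^*\Xi\|^{1/2}$.

\section{Proof of Theorem \ref{local}: the initial scale}

\subsection{A stationary family of matrices}
Fix $\gamma\in(3/4,\alpha)$. Put $d=2N$, $L=\log N$, and
\[
m=\lceil e^{L^\gamma}\rceil,\quad \eta_0=m^{-10},\quad p=2\lceil L^{1-\gamma}\log L\rceil,\quad k_*=p^2,\quad K=m^{1/\sqrt{\log L}} .
\]
Constants $c,C>0$ depend only on $\gamma$ and $\kappa$. We write $x\lesssim y$ for $x\le L^Cy$, and $x\prec y$ for $x\le m^{o(1)}y$. For any fixed $c,C$,
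\begin{equation}\label{par}
L^CN^{C/p}\ll K\prec1,\qquad pk_*\ll L,\qquad L^{Ck_*}\prec1,\qquad L^{Ck_*}m^{-c/p}\to0 .
\end{equation}
The last relation is the one that requires $\gamma>3/4$. We write $\av M=d^{-1}\Tr M$. The operator norm is $\|M\|$ and the unnormalized Schatten norms are $\|M\|_q$.

Cut the circuit into independent blocks $U_0,\dots,U_m$ of at least $m^{200}$ periods each. Let $\mathsf Z$ be the Pauli $Z$ matrix of the first qubit and $\Psi_0$ the initial state. For $\theta\in\mathbb R^m$ let $X(\theta)$ be the coefficient matrix of
$U_me^{i\theta_m\mathsf Z}U_{m-1}\cdots U_1e^{i\theta_1\mathsf Z}U_0\Psi_0$. Define
\begin{equation}\label{H}
H(\theta)=\sqrt N\begin{pmatrix}0&X(\theta)\\X(\theta)^*&0\end{pmatrix}
=\sum_{S\subset\{1,\dots,m\}}\ \prod_{j\in S}\sin\theta_j\prod_{j\notin S}\cos\theta_j\ A_S .
\end{equation}
Here $A_S$ is built in the same way from the unit vector $\varphi_S$ obtained by inserting $i\mathsf Z$ at the positions in $S$. The factor $e^{i\theta_j\mathsf Z}$ can be absorbed in a Haar gate of $U_j$. Hence the family is \emph{stationary}: $H(\theta+\cdot)$ has the law of $H(\cdot)$ for every $\theta$. The eigenvalues of $H(0)$ are $\pm2\sqrt{x_i}$. Under this change of variable $\psi$ becomes the semicircle density $\rho_{sc}$ on $[-2,2]$. We denote its Stieltjes transform by $\mu$, extended continuously to the real axis from above.

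\subsection{The covariance in a spectral window}
Let $H=H(\theta)$ with $\|H\|\le4$, and let $|E|\le5$ and $1/d\le\eta\le\eta_0$. For $s\in[0,1]$, and with $\mathcal S=\{0\}\cup\{2^{-k}:0\le k\le\log_2d\}$, set
\begin{gather*}
G_s=(H-E-i(\eta+s))^{-1},\qquad W=\Im G_0,\qquad V=\sum_{s\in\mathcal S}\Im G_s,\\
P=\eta V,\qquad R=d\eta,\qquad u_s=G_sV^{-1}.
\end{gather*}
These matrices commute, and $c|G_0|\le V\lesssim|G_0|$. Thus $\|u_s\|\le C$, $\|P\|\lesssim1$ and $0\le\Im u_0\le CP$. One should think of $P$ as a projection on the roughly $R$ eigenvalues nearest to $E$. Define
\begin{gather*}
\wh O=P^{1/2}OP^{1/2},\qquad v(O)=\av{WO}/\av W,\qquad O^\circ=O-v(O),\\
\|M\|_R=R^{-1/2}\|M\|_2,\qquad \|M\|_*=\|M\|+\|M\|_R .
\end{gather*}

Let $g$ be a standard Gaussian vector in $\mathbb R^m$, and let $\Gamma$ be a $d\times d$ GUE matrix with entries of variance $1/d$. The symbol $\Eg$ denotes expectation over such auxiliary Gaussian variables only. Put
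\[
B=\frac1{\sqrt m}\sum_jg_j(\partial_jH)^\circ,\qquad b=\eta^{-1/2}\wh B=\frac1{\sqrt m}\sum_jg_ja_j,\qquad\omega=\eta^{-1/2}\wh\Gamma ,
\]
which defines the matrices $a_j$. We write $B',B_1,B_2,\dots$ and $b',b_1,b_2,\dots$ for the versions built from independent copies of $g$. The two covariances are compared through
\[
D=\Eg(b\otimes b-\omega\otimes\omega),\quad D^-=\Eg(b\otimes\bar b-\omega\otimes\bar\omega),\quad D[M]=\Eg(bMb-\omega M\omega).
\]
Define $\Delta$, $\Delta^-$ and $\Delta[M]$ in the same way from $B$ and $\Gamma$. When $\mathbb C^d\otimes\mathbb C^d$ is identified with the space of matrices, $D^-$ is the map $M\mapsto D[M]$. For the GUE,
\begin{equation}\label{gue}
\Eg\,\omega M\omega=P\,\frac{\Tr PM}R,\qquad\Eg\Tr(M\omega)\,\omega=\frac{PMP}R,\qquad\|\Eg\,\omega\otimes\omega\|\lesssim\frac1R .
\end{equation}
We shall also need the words $w_k=u_sb_1u_sb_2\cdots b_ku_s$, with $w_0=u_s$.

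Let $m^{1/10000}\le r\le m^{1/4}$, and put $\eps=r^{-1/2}$ and $\delta=r^{-9/10}$. Given a reference energy $E_0$, consider the following conditions, for all $s\in[0,1]$ and all $j,k\le m$:
\begin{itemize}
\item[(A1)] $|\av{G_s}-\mu(E_0+is)|\le\eps$;
\item[(A2)] $\|D[u_s]\|_*\le\eps$;
\item[(A3)] $\|D\|\le\eps$ and $\|D^-\|\le\eps$;
\item[(A4)] $\|D\|_2\le R\delta^2$;
\item[(A5)] $\|\wh{O^\circ}\|_*\le K\sqrt\eta$ for $O=\partial_jH$ and $O=\partial_j\partial_kH$.
\end{itemize}
Both theorems will follow from the next statement.

\begin{proposition}\label{prop}
With probability $1-o(1)$ the following holds at $\theta=0$ and $\eta=r/d$. For every $x\in[\kappa,2-\kappa]$ there are $E$ and $E_0$ for which \textup{(A1)--(A5)} hold, with $|E-x|\le1/N$ and $E_0=x+o(1)$ uniformly.
\end{proposition}

\subsection{Estimates at the scale $\eta_0$}
We use one result on circuits, due to Haferkamp \cite[Theorem 2]{Haf}. For large $t$ with $3\log_2t\le n$, the operator $\mathbb E\,U^{\otimes t}\otimes\bar U^{\otimes t}$ of a brickwork circuit of depth $T$ is within $(1-t^{-5})^T$ in norm of its Haar counterpart. The same bound then holds for all smaller tensor powers.

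\begin{lemma}\label{init}
The event $\Omega=\{\|H(0)\|\le3\}$ has probability $1-o(1)$, and the spectral distribution of $H(0)$ converges in probability to $\rho_{sc}$. Let $\theta=0$, $\eta=\eta_0$ and $E=E_0\in[\kappa/2,2-\kappa/2]$. Uniformly in all indices, with $k\le k_*$, the $L^p(\Omega)$ norms of
\begin{gather*}
\av{G_s}-\mu(E_0+is),\qquad\sqrt\eta\,\av{G_sG_{s'}(\partial_jH)^\circ},\\
\|D\|_p,\qquad\|D^-\|_p,\qquad\|D\|_2/R,\qquad\|D[w_k]\|_p,\qquad\|D[w_k]\|_R
\end{gather*}
are $\prec m^{-1/2}$. Those of $\|A_S\|_p$ and, for $S\ne\emptyset$, of $\eta^{-1/2}(\|\wh A_S\|_p+\|\wh A_S\|_R)$ are $\lesssim N^{1/p}$.
\end{lemma}

Here and below, $L^p$ norms include the auxiliary Gaussian variables.

\begin{proof}
\emph{Haar blocks.} Suppose first that the $U_j$ are Haar distributed. We show that the stated bounds hold outside an event of probability $e^{-L^3}$.

Let $S\ne S'$ and $j=\max(S\triangle S')$. Then $\av{\varphi_S,\varphi_{S'}}=\pm i\av{U_{j-1}f,\mathsf ZU_{j-1}f'}$ with unit vectors $f,f'$ independent of $U_{j-1}$. Since $\Tr\mathsf Z=0$, this is $\lesssim1/N$. Each quantity in the lemma involves at most $m+1$ of the vectors $\varphi_S$. Their joint law is unitarily invariant, and their Gram matrix is within $N^{-1+o(1)}$ of the identity. Independent complex Gaussian vectors have the same two properties. By polar decomposition we may therefore couple these $A_S$ to independent matrices $(\Gamma_S-\mathsf J\Gamma_S\mathsf J)/\sqrt2$, with errors of norm at most $N^{-1/2}$. Here the $\Gamma_S$ are GUE matrices and $\mathsf J=\operatorname{diag}(1_N,-1_N)$.

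For these Gaussian matrices, concentration and the Schwinger--Dyson equation give $\av{G_s}=\mu(E_0+i(\eta+s))+O(N^{-1/2})$, because $\eta=N^{-o(1)}$. In particular $\Tr P\lesssim R$. Conditionally on $H=A_\emptyset$, the numbers $v(A_S)$ and $\av{G_sG_{s'}A_S}$ are Gaussian and $O(N^{-1/2})$. The Khintchine inequality gives $\eta^{-1/2}\|\wh A_S\|_*\lesssim1$. So the centring and the coupling change our quantities by at most $N^{-1/4}$, and we ignore both.

Given $H$, the $a_j$ are then independent with $\|a_j\|_*\lesssim1$, and
\[
\mathbb E[a_jMa_j\mid H]=\Eg\,\omega M\omega-\wh{\mathsf J}\,\Tr(\wh{\mathsf J}M)/R .
\]
Since $\mathsf JH\mathsf J=-H$ and $E\ge\kappa/2$, we have $\|\wh{\mathsf J}\|_*\lesssim\sqrt\eta$. Also $\|\wh{\mathsf J}\|_1\le\Tr P$. Hence the last term contributes $\prec\sqrt\eta$ to each of our norms. The matrix and Hilbert space Bernstein inequalities for the average over $j$ now bound $\|D\|$, $\|D^-\|$ and $\|D\|_2/R$ by $L^Cm^{-1/2}$. For $D[w_k]$, condition on the $k$ auxiliary vectors and rotate $\mathbb R^m$ so that $w_k$ depends only on $a_1,\dots,a_k$. These indices contribute $\prec k/m$ to $D[w_k]$, and Bernstein's inequalities apply to the others. Passing from operator norms to Schatten $p$-norms costs the $p$-th root of the dimension.

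\emph{Circuit blocks.} Consider a monomial of degree $t\le m^{31}$ in the coordinates of the $\varphi_S$ and of the same degree in their conjugates. Its expectation is a matrix element of a product of the moment operators of the blocks and of fixed unitaries. By Haferkamp's theorem it differs from its Haar value by at most $(m+1)e^{-m^{45}}$. Applying this to traces of powers of $H$ up to order $L^2$, and to their squares, gives the first sentence of the lemma.

Now take the $p$-th power of one of the listed quantities and apply $\Eg$. The result $\mathcal F$ is a polynomial in $1/\av W$ and the entries of $A_S,G_s,G_s^*$. Its degree is at most $Cpk_*\le L$, and its coefficients sum in modulus to at most $e^{L^2}$. On $\Omega$ we have $c\eta\le\av W\le1/\eta$. Replace the resolvents on $[-3,3]$, and $1/x$ on $[c\eta,1/\eta]$, by polynomials accurate to $e^{-L^3}$. Degrees $L^4/\eta$ and $L^4/\eta^2$ suffice. We obtain a polynomial $\wt{\mathcal F}$ in the $\varphi_S$ and their conjugates with $|\mathcal F-\wt{\mathcal F}|\le e^{-L^3/2}$ on $\Omega$.

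The polynomial $|\wt{\mathcal F}|^2$ has degree at most $m^{31}$ and coefficient sum at most $e^{m^{32}}$. It is invariant under a common phase of the $\varphi_S$, so it contains only monomials of the above type. Its expectations in the two models thus differ by at most $e^{-m}$. For Haar blocks, $\mathbb P(\Omega^c)\le e^{-cN}$ and $\mathcal F\le e^{CL^2}$ on $\Omega$, so the exceptional events are negligible. The bounds follow from $\mathbb E\mathcal F1_\Omega\le(\mathbb E|\wt{\mathcal F}|^2)^{1/2}+e^{-L^3/2}$.
\end{proof}

\section{Proof of Theorem \ref{local}: descent to small scales}

\subsection{The flow}
We work on a subevent of $\Omega$, of probability $1-o(1)$, on which the spectral distribution of $H(0)$ is $o(1)$-close to $\rho_{sc}$. Fix $E_0\in[\kappa/2,2-\kappa/2]$, and put $\mu_0=\mu(E_0)$ and $\rho=\Im\mu_0$.

Let $\sqrt m\,\theta(t)$ be a standard Brownian motion in $\mathbb R^m$, started at $0$ and independent of the circuit. Let $\eta_t=\eta_0-\rho t$, up to the time $t_1$ at which $\eta_t=r/d$. The eigenvalues have a common motion much larger than $\eta_t$, and the window has to follow it. We therefore define $E_t$ by requiring that
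\begin{equation}\label{frame}
\Im\av{\log(H(\theta(t))-E_t-i\eta_t)}+\eta_t\Re\mu_0\quad\text{is constant in }t .
\end{equation}
The first term decreases strictly from $0$ to $-\pi$ as a function of $E_t$. So $E_t$ is a smooth function of $(\theta(t),t)$. All objects of Section 2.2 are now evaluated at $(\theta(t),E_t,\eta_t)$. Note that $R\ge r$. We add the condition
\begin{itemize}
\item[(A0)] $\max_j|\theta_j|\le\sqrt{\eta_0}$ and $\|H(\theta)-H(0)\|\le1/m$.
\end{itemize}
By Lemma \ref{init} and Markov's inequality, (A0)--(A5) hold strictly at time $0$ outside an event of probability $N^{-10}$, which we discard. For (A5) this uses $\|P(H-E)\|_*\lesssim\sqrt\eta$ and the bound on $v$ in \eqref{a1} below, which needs only (A1). Let $\tau$ be the first time at which one of the conditions becomes an equality, and $\tau=t_1$ if there is none.

For an It\^o process $Y$ define $\nabla Y$ and $\cL Y$ by
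\[
dY=\eta^{-1/2}\sum_jY_j\,d\theta_j+\eta^{-1}\cL Y\,dt,\qquad\nabla Y=\frac1{\sqrt m}\sum_jg_jY_j .
\]
It\^o's product rule reads $\cL(YY')=(\cL Y)Y'+Y\cL Y'+\Eg\,\nabla Y\nabla Y'$. Since $\partial_j^2H=-H$, we have $\cL H=-\eta H/2$. Auxiliary vectors other than $g$ are constant in time and belong to the initial $\sigma$-field. Put
\[
[Y]_0=\|Y(0)\|_{L^p},\quad[Y]=\sup_t\|1_{t<\tau}Y(t)\|_{L^p},\quad[Y]_\tau=\sup_t\|Y(t\wedge\tau)\|_{L^p}.
\]
Then $[Y]\le[Y]_\tau$. For the processes below these norms are finite, and the stopped stochastic integrals are martingales.

\begin{lemma}\label{tools}
\textup{(a)} Let $\Phi,Z\ge0$ and $\vartheta\ge0$. If, before $\tau$,
\[
\cL\Phi\lesssim\eps^{2/p}\Phi+\Phi^{1-1/p}Z+\Phi^{1-2/p}Z^2,
\]
then $[\eta^\vartheta\Phi^{1/p}]_\tau\lesssim[\eta^\vartheta\Phi^{1/p}]_0+[\eta^\vartheta Z]$. If $Y$ takes values in a Hilbert space, this applies with $\Phi=\|Y\|^p$ and $Z=(\Eg\|\nabla Y\|^2)^{1/2}+\|\cL Y\|$.

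\textup{(b)} Let $s\in[0,1]$, and let $f$ be a Banach space valued analytic function on the disc $|\zeta-s|\le(\eta+s)/2$, bounded by $N^C$. If $\|f\|\le x$ at the points of $[0,1]$ in the disc, then $\|f'(s)\|\lesssim(x+N^{-1})/(\eta+s)$.
\end{lemma}
\begin{proof}
(a) By \eqref{par} and Young's inequality, $\cL\Phi\le\Phi/L+(L^CZ)^p$. The factor $\eta^{\vartheta p}$ decreases, and $\int dt/\eta\le CL$. Gronwall's inequality gives the claim.

(b) The Taylor polynomial of degree $CL$ approximates $f$ to within $N^{-1}$ on the disc of half the radius. Apply Markov's inequality for derivatives of polynomials on a segment of $[0,1]$ of length $(\eta+s)/4$ containing $s$.
\end{proof}

\begin{lemma}\label{apriori}
Conditions \textup{(A1)--(A4)} imply the following, for matrices $M,M'$, scalar functions $\nu$ of $g$, and $q\ge2$:
\begin{gather}
\av W\asymp1,\qquad\Tr P\lesssim R,\qquad|v(O)|\lesssim\|\wh O\|_R,\qquad\|\Eg b^2\|\lesssim1,\label{a1}\\
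\Eg|\Tr Mb|^2\lesssim R^2\delta^2\|M\|_R^2,\qquad\|\Eg\,\nu b\|_R\lesssim\delta(\Eg|\nu|^2)^{1/2},\label{a2}\\
\Eg|\Tr MbM'b'|^2\lesssim(R/r)^2\|M\|^2\|M'\|^2,\label{a3}\\
\|(D[\cdot]\otimes\mathrm{id})(M)\|_q\lesssim\eps^{2/q}\|M\|_q .\label{a4}
\end{gather}
The $L^{10p}(\Eg)$ norms of $\|b\|$ and $\|\omega\|$ are $\lesssim1$. Before $\tau$,
\begin{equation}\label{dG}
\begin{aligned}
V^{-1/2}(\nabla G_s)V^{-1/2}&=-u_sbu_s,\\
V^{-1/2}(\cL G_s)V^{-1/2}&=u_s\big(D[u_s]+\sigma_sP+\tfrac12P(H-E)\big)u_s .
\end{aligned}
\end{equation}
Here $\sigma_s$ is a scalar, analytic in $s$, with $|\sigma_s|\lesssim s+\zeta_s$, where
\[
\zeta_s=|\av{G_s}-\mu(E_0+is)|+|\av{G_0}-\mu_0|+\|D[u_0]\|_R+\eta .
\]
Moreover,
\begin{equation}\label{drift}
\|V^{-1/2}(\cL G_s)V^{-1/2}\|_*+\eta\|V^{-1/2}\cL(G_sG_{s'})V^{-1/2}\|_*\lesssim\eps .
\end{equation}
\end{lemma}
\begin{proof}
The first three bounds in \eqref{a1} follow from (A1) and $\av{WO}=\Tr(\Im u_0\,\wh O)/R$. The fourth follows from (A2) and \eqref{gue}, since $1=\sum_{s\in\mathcal S}\Im u_s$. The Khintchine inequality then bounds $\|b\|$ and $\|\omega\|$.

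Let $\mathcal C$ be the covariance operator of $b$ on the Hilbert--Schmidt space. It differs from $M\mapsto PMP/R$ by an operator of Hilbert--Schmidt norm $\|D\|_2$. So (A4) gives $\|\mathcal C\|\lesssim R\delta^2$ and $\|\mathcal C\|_2\lesssim R\delta^2+1\lesssim R/r$. The first bound gives \eqref{a2}, whose two inequalities are dual. The left side of \eqref{a3} is at most $\|\mathcal C\|_2^2\|M\|^2\|M'\|^2$.

For $q=2$, \eqref{a4} is (A3). For $q=\infty$ it holds because $D[\cdot]$ is a difference of two completely positive maps of norm $\lesssim1$. Interpolation gives the other $q$.

Apply It\^o's formula to \eqref{frame}. The martingale part gives $\av{W\nabla(H-E)}=0$, that is, $\nabla(H-E)=\sqrt\eta\,B$. Write $\cL(H-E-i\eta)=\eta(\chi+i\rho-\frac12(H-E))$ with $\chi$ real. The drift part is
\[
\chi\av W+(\rho-\eta/2)\Re\av{G_0}-\av W\Re\av{G_0}-\av{W\Delta[\Re G_0]}=\rho\Re\mu_0 .
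\]
Since $\wh{\Delta[G_s]}=D[u_s]$, we get $|\chi-\Re\mu_0|\lesssim\zeta_0$. It\^o's formula for $G_s$ now gives \eqref{dG} with $\sigma_s=\av{G_s}-\chi-i\rho$.

The matrices $s\,u_sPu_s$ and $P(H-E)$ have operator norm $\lesssim\eta$. Hence
\begin{equation}\label{small}
\|s\,u_sPu_s\|_*+\|P(H-E)\|_*\lesssim\sqrt\eta .
\end{equation}
This proves the first half of \eqref{drift}. The second half follows from Lemma \ref{tools}(b) and the first of the identities
\begin{equation}\label{res}
G_sG_{s'}=\frac{G_s-G_{s'}}{i(s-s')},\qquad G_sG_{s'}^*=\frac{G_s-G_{s'}^*}{i(2\eta+s+s')}.
\end{equation}
\end{proof}

\subsection{Restriction of a matrix to the shrinking window}
Put $\beta=V^{-1/2}(\nabla V)V^{-1/2}$. By \eqref{dG}, it is a combination of $O(L)$ terms $ubu$ with $u\in\{u_s,u_s^*:s\in\mathcal S\}$. Let $\mathcal U$ be the set of the $O(L^2)$ matrices $uPu'$ with $u,u'$ of this form.

If $O$ is Hermitian, then $\av{G_0O^\circ}$ is real. Subtracting it from both terms in the second identity of \eqref{res} gives
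\begin{equation}\label{opp}
\max_{x\in\mathcal U}\frac{|\Tr x\wh{O^\circ}|}R\le2\eta\max_{s,s'\in\mathcal S}|\av{G_sG_{s'}O^\circ}| .
\end{equation}
Differentiating $\av{WO^\circ}=0$ gives
\begin{equation}\label{dcentre}
\begin{aligned}
\nabla(O^\circ)&=(\nabla O)^\circ-\av{(\nabla W)O^\circ}/\av W,\\
\cL(O^\circ)&=(\cL O)^\circ-\big(\av{(\cL W)O^\circ}+\Eg\av{\nabla W\,\nabla(O^\circ)}\big)/\av W .
\end{aligned}
\end{equation}

\begin{lemma}\label{L2}
For a Hermitian It\^o process $O$ put $Z(O)=(\Eg\|\wh{\nabla O}\|_R^2)^{1/2}+\|\wh{\cL O}\|_R$. For $\vartheta\ge-1/2$,
\[
[\eta^\vartheta\|\wh{O^\circ}\|_R]_\tau\lesssim[\eta^\vartheta\|\wh{O^\circ}\|_R]_0+[\eta^\vartheta Z(O)] .
\]
For $\vartheta\ge0$ the same holds with $\wh O$ in place of $\wh{O^\circ}$.
\end{lemma}
\begin{proof}
Let $M=\wh{O^\circ}$ and $Z_1=\eps\|M\|_R+Z(O)$. After multiplication by $V^{-1/2}$ on both sides, each of $\nabla W$ and $\eta\nabla(G_sG_{s'})$ is a sum of two terms $xbx'$ with $\|x\|,\|x'\|\lesssim1$. In each term one of $x,x'$ is dominated by $CP$, so $\|xbx'\|_R\lesssim\|b\|$. Together with \eqref{a1}, \eqref{a2}, \eqref{drift} and \eqref{dcentre}, this shows that $Z(O^\circ)\lesssim Z_1$. It also shows that
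\begin{equation}\label{scal}
(\Eg|\nabla Y|^2)^{1/2}+|\cL Y|\lesssim
\begin{cases}Z_1&\text{for }Y=v(O),\\ Z_1/\eta&\text{for }Y=\av{G_sG_{s'}O^\circ}.\end{cases}
\end{equation}
Let $f$ be the right side of \eqref{opp}; note that $f\lesssim\|M\|_R$. Lemma \ref{tools}(a) gives
\begin{equation}\label{fbound}
[\eta^\vartheta f]\lesssim[\eta^\vartheta\|M\|_R]_0+[\eta^\vartheta Z_1].
\end{equation}

Now consider $q=\av{VO^\circ VO^\circ}=\|M\|_R^2/\eta$. The term of $\eta\cL q$ with two factors $\nabla V$ is $\Eg\Tr(\beta M\beta M)/R$. By (A3), replacing $b$ by $\omega$ changes it by $\lesssim\eps\|M\|_R^2$. After the replacement, \eqref{gue} turns it into a sum of products of two numbers $\Tr(xM)/R$ with $x\in\mathcal U$. With \eqref{drift} and \eqref{opp} we obtain
\[
\eta\cL q\lesssim\eps\|M\|_R^2+f^2+\|M\|_RZ_1+Z_1^2 .
\]
Also $\Eg|\Tr bM'|^2\le\|\Eg\,b\otimes b\|\,\|M'\|_1^2\lesssim\eps\|M'\|_1^2$ for every $M'$. Hence
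\[
\eta^2\Eg|\nabla q|^2\lesssim\eps\|M\|_R^4+\|M\|_R^2Z_1^2 .
\]
Apply Lemma \ref{tools}(a) to $\Phi=q^{p/2}$ with exponent $\vartheta+1/2$. Insert \eqref{fbound} and absorb the term $\eps[\eta^\vartheta\|M\|_R]$. This proves the first claim. For the second, write $\wh O=M+v(O)P$ and apply Lemma \ref{tools}(a) to $v(O)$, using \eqref{scal}.
\end{proof}

The next lemma shows that the flow does not create large isolated singular values.

\begin{lemma}\label{Lp}
Let $\mathcal V$ be $V$, $V\otimes V$ or $V\otimes\bar V$. Let $O$ be a Hermitian It\^o process on the same space, and write $\wt O=\eta\mathcal V^{1/2}O\mathcal V^{1/2}$. In the first case let $\xi=\|\wt O\|_R$. In the other two cases let
\[
\xi^2=\big(\|\Tr_1\wt O^2\|+\|\Tr_2\wt O^2\|\big)/R,
\]
where $\Tr_1,\Tr_2$ are the partial traces, and in the third case add $\sum_{x\in\mathcal U}\|\wt Ox\|_R^2$. Then, for $\vartheta\ge-1$,
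\[
[\eta^\vartheta\|\wt O\|_p]_\tau\lesssim[\eta^\vartheta\|\wt O\|_p]_0+[\eta^\vartheta\|\wt{\nabla O}\|_p]+[\eta^\vartheta\|\wt{\cL O}\|_p]+N^{2/p}[\eta^\vartheta\xi].
\]
\end{lemma}
\begin{proof}
Put $M=\wt O$. We apply Lemma \ref{tools}(a) to $\Phi=\Tr(\mathcal VO)^p=\eta^{-p}\|M\|_p^p$, and list the terms of $\eta^p\cL\Phi$. By H\"older's inequality, those in which $O$ is differentiated are $\lesssim\|M\|_p^{p-1}Z+\|M\|_p^{p-2}Z^2$, where $Z=(\Eg\|\wt{\nabla O}\|_p^2)^{1/2}+\|\wt{\cL O}\|_p$.

Next there is $p\Tr(M^p\mathcal V^{-1/2}(\cL\mathcal V)\mathcal V^{-1/2})$. In the first two cases the second factor has norm $\lesssim\eps$, by \eqref{drift}, (A3) and \eqref{gue}. In the third case the GUE part of $\Eg\,\beta\otimes\bar\beta$ adds rank one terms $|x\rangle\langle x'|/R$ with $x,x'\in\mathcal U$. They contribute $\lesssim\|M\|^{p-2}\xi^2$.

There remain the terms $\Eg\Tr(M^k\beta_0M^{p-k}\beta_0)$ with $0<k<p$. Here $\beta_0$ is $\beta$, $\beta\otimes1+1\otimes\beta$ or $\beta\otimes1+1\otimes\bar\beta$. In an eigenbasis of $M$, the inequality of the means and Cauchy--Schwarz bound each of them by
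\[
\Eg\Tr(|M|^{p-1}\beta_0|M|\beta_0)\le\big(\Tr M^p\,\Eg\beta_0^2\big)^{1/2}\big(\Tr M^{p-2}\,\Eg\beta_0M^2\beta_0\big)^{1/2}.
\]
We have $\|\Eg\beta_0^2\|\lesssim1$. By the operator Cauchy--Schwarz inequality, $\beta_0M^2\beta_0$ is at most $CL$ times a sum of $O(L)$ terms $ub\,(uM^2u^*)\,bu^*$, with $u,b$ or their conjugates acting on one tensor factor. Split the expectation of each term into its $D$ part and its GUE part. By \eqref{a4} and \eqref{gue},
\[
\|\Eg\beta_0M^2\beta_0\|_{p/2}\lesssim\eps^{4/p}\|M\|_p^2+N^{4/p}\xi^2 .
\]
So these terms are $\lesssim\eps^{2/p}\|M\|_p^p+N^{2/p}\xi\|M\|_p^{p-1}$, and Lemma \ref{tools}(a) applies with exponent $\vartheta+1$.
\end{proof}

\subsection{Improvement of the conditions}
Apply Lemma \ref{L2} to the constant process $A_S$, and then Lemma \ref{Lp} to $A_S^\circ$, both with $\vartheta=-1/2$. The derivatives of $A_S^\circ$ are scalars, bounded in \eqref{scal}. With Lemma \ref{init} we get $[\eta^{-1/2}\|\wh{A_S^\circ}\|_*]_\tau\lesssim N^{C/p}$ for every $S$. By \eqref{H} and (A0), any derivative $O$ of $H$ is a combination of the $A_S$ with coefficients at most $\eta_0^{|S\triangle S_0|/2}$, for some fixed $S_0$. These bounds sum to at most $2$. Minkowski's inequality gives
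\begin{equation}\label{letters}
[\eta^{-1/2}\|\wh{O^\circ}\|_*]_\tau\lesssim N^{C/p},\qquad[\|H-H(0)\|]_\tau\prec m\sqrt{\eta_0}=m^{-4}.
\end{equation}

The directions of the noise also move. Put $\dot b'=\eta^{-1/2}\wh{\nabla B'}$ and $\ddot b'=\eta^{-1/2}\wh{\cL B'}$. By (A5), the first terms on the right of \eqref{dcentre} contribute $O(m^{-3})$ in $\|\cdot\|_*$. The scalar terms are estimated by \eqref{a2}, \eqref{a3} and \eqref{drift}. Thus
\begin{equation}\label{dots}
\dot b'=\nu P+O(m^{-3}),\qquad\ddot b'=\nu'P+O(m^{-3}),\qquad|\nu|\lesssim1/r,\quad|\nu'|\lesssim\eps\delta .
\end{equation}
These bounds hold in $L^2(\Eg)$. They also hold in $L^{10p}(\Eg)$, since the variables are Gaussian polynomials of degree at most two.

\begin{lemma}\label{long}
For $t\le\tau$, the $L^p(\Eg)$ norms of $\|D[w_{k_*}]\|_p$ and $\|D[w_{k_*}]\|_R$ are $\prec\delta$.
\end{lemma}
\begin{proof}
Write $M^\otimes=M^{\otimes p/2}\otimes\bar M^{\otimes p/2}$. The $p$-th power of either norm has the form $\mathcal F=\Tr(\Theta\,u_s^\otimes b_1^\otimes u_s^\otimes\cdots b_{k_*}^\otimes u_s^\otimes)$ with $\|\Theta\|_1\le N^{Cp}$. For $J\subset\{1,\dots,k_*\}$, let $\mathcal F_J$ be obtained by replacing the $b_j$, $j\in J$, with independent copies of $\omega$. By Wick's formula and (A3), $\|\Eg b^\otimes-\Eg\omega^\otimes\|\le L^{Cp}\eps$. Therefore
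\[
\Big|\sum_J(-1)^{|J|}\Eg\mathcal F_J\Big|\le N^{Cp}(L^{Cp}\eps)^{k_*}\le N^{-p}.
\]
Since $2^{k_*/p}\prec1$, it suffices to treat $J\ne\emptyset$.

The word is then $x\omega x'$, where $x,x'$ are independent of $\omega$ and their norms have moments $\prec1$. We have $D[x\omega x']=\Xi-P\Tr(Px\omega x')/R$, where $\Xi=m^{-1}\sum_ja_jx\omega x'a_j$. The scalar in the second term is Gaussian with standard deviation $\lesssim\|x\|\|x'\|/R$. Averaging over $\omega$ gives
\[
\Eg_\omega\,\Xi\Xi^*=\frac1{m^2}\sum_{j,k}\frac{\Tr(Px'a_ja_kx'^*)}R\,a_jxPx^*a_k .
\]
The scalars form a Gram matrix, whose norm is $\lesssim m\delta^2\|x'\|^2$ by \eqref{a2}. Hence $\Eg_\omega\Xi\Xi^*\lesssim\delta^2\|x\|^2\|x'\|^2\,\Eg b^2$, and the same holds for $\Xi^*\Xi$. Now $\|\Eg b^2\|\lesssim1$, and $\Tr\Eg b^2\le K^2R$ by (A5). The Khintchine inequality and the equivalence of Gaussian moments in a Hilbert space finish the proof.
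\end{proof}

\begin{lemma}\label{tad}
Uniformly in $s\in[0,1]$ and $x\in\mathcal U$,
\[
[\av{G_s}-\mu(E_0+is)]_\tau+[\|D[u_s]\|_*]_\tau+[\|D[x]\|_R]\prec\delta .
\]
\end{lemma}
\begin{proof}
Put
\[
\mathcal X_k=\sup_s[\|D[w_k]\|_R]_\tau,\quad\mathcal Y_k=\sup_s[\|D[w_k]\|_p]_\tau,\quad\Lambda=\sup_s[\av{G_s}-\mu(E_0+is)]_\tau .
\]
Let $\mathcal X$ and $\mathcal Y$ be the maxima over $k\le k_*$. Then $[\zeta_s]\lesssim\Lambda+\mathcal X+\eta_0$.

For $k<k_*$ take $O=\Delta[G_sB_1G_s\cdots B_kG_s]$, so that $\eta^{k/2}\wh O=D[w_k]$. By \eqref{dG}, the processes $\eta^{k/2}\wh{\nabla O}$ and $\eta^{k/2}\wh{\cL O}$ consist of $O(k_*^2)$ terms of the five kinds below. In each, $x$ and $x'$ are products of factors $u_s$ and of the remaining $b_j$, so their norms have moments at most $L^{Ck_*}$.
\begin{enumerate}
\item $\nabla$ falls on one resolvent. Given the path, the term has the law of $-D[w_{k+1}]$.
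\item A derivative falls on some $B_j$ or on $\Delta$. The term contains a factor estimated in \eqref{dots}, so it is $\prec1/r$ in $\|\cdot\|_*$.
\item $D[xD[w']x']$, where $w'$ is a subword of $w_k$ that begins and ends with $u_s$. These terms come from $\cL G_s$ and from the covariation of two resolvents, in which $\Eg\,bw'b=D[w']+P\Tr(Pw')/R$. Given the path, $w'$ is independent of $x,x'$ and has the law of some $w_{k'}$ with $k'\le k$. By \eqref{a4} the outer $D$ gains $\eps$ in $\|\cdot\|_R$ and $\eps^{2/p}$ in $\|\cdot\|_p$.
\item $D[xPx']\Tr(Pw')/R$, where $w'$ contains at least one $b_j$. Applying \eqref{a2} to that factor shows that the term is $\prec\delta$ in $\|\cdot\|_*$.
\item $D[xu_s(\sigma_sP+\frac12P(H-E))u_sx']$. By \eqref{a4} and \eqref{small}, this is $\prec\eps\zeta_s+\sqrt\eta$ in $\|\cdot\|_R$ and $\prec\zeta_s+\sqrt\eta$ in $\|\cdot\|_p$.
\end{enumerate}
Apply Lemma \ref{L2} with $\vartheta=k/2$ to the real and imaginary parts of $O$. With Lemma \ref{init} it gives
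\[
\mathcal X_k\lesssim\mathcal X_{k+1}+m^{o(1)}\big(\delta+\eps(\mathcal X+\Lambda)\big).
\]
Iterating from $k_*$ downwards costs $L^{Ck_*}\prec1$. So Lemma \ref{long} gives $\mathcal X\prec\delta+\eps(\mathcal X+\Lambda)$.

For $\Lambda$ we have $\Eg|\nabla\av{G_s}|^2\lesssim\delta^2$ by \eqref{a2}, and
\[
|\cL\av{G_s}|\lesssim\|D[u_s]\|_R+\eta|\sigma_s\av{G_s^2}|+\eta .
\]
By (A1) and Lemma \ref{tools}(b), $|\av{G_s^2}|\lesssim1+\eps/(\eta+s)$. So the middle term is $\lesssim\eps\zeta_s+\eta$. Lemma \ref{tools}(a) gives $\Lambda\prec\delta+\mathcal X+\eps\Lambda$. Hence $\mathcal X+\Lambda\prec\delta$.

We can now use Lemma \ref{Lp} with $\mathcal V=V$, since its last term is $\prec\mathcal X$. It gives
\[
\mathcal Y_k\lesssim\mathcal Y_{k+1}+L^{Ck_*}\eps^{2/p}\mathcal Y+m^{o(1)}\delta .
\]
After iteration the coefficient of $\mathcal Y$ is $L^{Ck_*}\eps^{2/p}$, which tends to zero by \eqref{par}. Thus $\mathcal Y\prec\delta$. Finally, the bound on $D[x]$ follows from that on $\mathcal X_0$ by \eqref{res} and Lemma \ref{tools}(b), applied at a fixed time in the Banach space $L^p$.
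\end{proof}

\begin{lemma}\label{gap}
We have $[\|D\|]_\tau+[\|D^-\|]_\tau\prec\delta$ and $[\|D\|_2/R]_\tau\prec\delta/r$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Lp} with $\vartheta=0$ to $(\Delta,V\otimes V)$ and to $(\Delta^-,V\otimes\bar V)$. Then $\wt O$ is $D$ or $D^-$. Writing $\Eg'$ for the average over $g'$, we have
\begin{equation}\label{dDelta}
\wt{\nabla\Delta}=\Eg'(\dot b'\otimes b'+b'\otimes\dot b'),\quad
\wt{\cL\Delta}=\Eg(\ddot b'\otimes b'+b'\otimes\ddot b'+\dot b'\otimes\dot b'),
\end{equation}
and similarly for $\Delta^-$. By \eqref{dots} these have norm $\lesssim1/r$. By \eqref{a2},
\[
\frac1R\Tr_1(\Eg\,b\otimes b)^2=\frac1{m^2}\sum_{j,k}\frac{\Tr a_ja_k}R\,a_ja_k\lesssim\delta^2\,\Eg b^2 .
\]
The same norm bound holds for the other partial trace and with $\bar b$. The GUE parts contribute $\lesssim R^{-2}$ to $\xi^2$. With Lemma \ref{tad} we get $[\xi]\prec\delta$, which proves the first claim.

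Let $h=\|D\|_2/R$. Then $d^2h^2=\Tr((V\otimes V)\Delta)^2$. This is the quadratic form of $V\otimes V\otimes\bar V\otimes\bar V$ evaluated at $\Delta$, viewed as a vector with four indices. As in Lemma \ref{Lp}, the relative drift of this weight has norm $\lesssim\eps$, apart from the rank one terms that pair a factor $V$ with a factor $\bar V$. Such a term contracts two indices of $D$ with some $x\in\mathcal U$. Up to transposition, the result is $D[x]$ or $\Eg\Tr(xb)b-PxP/R$. Put $f_x=(\Eg|\Tr xb|^2)^{1/2}/R$. Using \eqref{a2}, and arguing for $\nabla(h^2)$ as in Lemma \ref{L2}, we find
\[
\cL(h^2)\lesssim\eps h^2+hZ+Z^2,\qquad\Eg|\nabla(h^2)|^2\lesssim\eps h^4+h^2Z^2,
\]
where
\[
Z=\sum_{x\in\mathcal U}\Big(\frac{\|D[x]\|_R}R+\delta f_x\Big)+\frac1{R^2}+\frac{(\Eg\|\wt{\nabla\Delta}\|_2^2)^{1/2}+\|\wt{\cL\Delta}\|_2}R .
\]
The last fraction is $\prec\delta/r$, by \eqref{dDelta}, \eqref{dots} and the second inequality of \eqref{a2}.

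To bound $f_x$, regard $Y=\av{G_sG_{s'}B'}$ as a process with values in $L^2(\Eg')$. By \eqref{a3} and \eqref{dots}, $\sqrt\eta\,\nabla Y$ has $L^2$ norm $\lesssim1/r$. By \eqref{drift}, \eqref{a2} and \eqref{dots}, $\sqrt\eta\,\cL Y$ has norm $\lesssim\eps\delta+1/r\lesssim1/r$. Lemmas \ref{init} and \ref{tools}(a), together with \eqref{opp}, give $[f_x]\prec1/r$.

Hence $[Z]\prec\delta/r$ by Lemma \ref{tad}. Lemma \ref{tools}(a) for $h^p$ now gives $[h]_\tau\prec m^{-1/2}+\delta/r$, and $m^{-1/2}\le r^{-2}$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop} and Theorem \ref{local}}
The bound on $\theta$ in (A0) is reached with probability at most $e^{-cm}$. Consider any other quantity in (A0)--(A5). By \eqref{letters} and Lemmas \ref{tad} and \ref{gap}, its $L^p$ norm at time $\tau$ is at most $\frac12N^{-100/p}$ times its threshold. The quantities in (A1) and (A2) are $N^2$-Lipschitz in $s$, so it suffices to take $s$ in a grid of mesh $N^{-3}$. Markov's inequality gives $\mathbb P(\tau<t_1)\le N^{-10}$.

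Therefore, with probability $1-o(1)$, the conditions hold at time $t_1$ for all $E_0$ in a grid of mesh $N^{-2}$ in $[\kappa/2,2-\kappa/2]$. Let
\[
\mathcal N(E)=\Im\av{\log(H(\theta(t_1))-E-ir/d)} .
\]
By \eqref{frame}, the values $\mathcal N(E_{t_1})$ for neighbouring grid points differ by $O(N^{-2}/\eta_0)$. By (A1), $|\mathcal N'|\ge c$ within distance $r/d$ of each $E_{t_1}$. So neighbouring grid points give energies $E_{t_1}$ within $N^{-3/2}$ of each other. Moreover $E_{t_1}=E_0+o(1)$, by \eqref{frame}, (A0) and the global semicircle law. This proves Proposition \ref{prop} at the point $\theta(t_1)$. By stationarity it holds at $\theta=0$.

Now take $r=m^{1/10000}$. Condition (A1) gives
\[
\Im\av{(H(0)-x-ir/d)^{-1}}=\pi\rho_{sc}(x)+o(1)
\]
uniformly on compact subsets of $(0,2)$. In particular, an interval of length $r/d$ there contains $O(r)$ eigenvalues. Integrating over $x\in J$ therefore counts the eigenvalues in $J$ up to $O(r\log(d|J|/r))$. We conclude that, with probability $1-o(1)$,
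\begin{equation}\label{count}
\#\{\text{eigenvalues of }H(0)\text{ in }J\}=(1+o(1))\,d\int_J\rho_{sc}
\end{equation}
uniformly over intervals $J\subset[\kappa,2-\kappa]$ with $|J|\ge m^{1/5000}/d$. Since $\kappa$ is arbitrary, Theorem \ref{local} follows.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Good labels}
Let $H=H(0)$ have eigenvalues $\lambda_1\le\dots\le\lambda_d$, and work in its eigenbasis. Put
\[
r=m^{1/4},\quad\ell=r^{1/200},\quad t=\ell/d,\quad\eta_1=\ell^4/d,\quad\eta_2=\ell^{16}/d,\quad\eta=r/d .
\]
Fix a circuit in $\Omega$ that satisfies Proposition \ref{prop} for this $r$, the counting law \eqref{count}, and $\|A_S\|\le K$ for $|S|\le3$. These events have probability $1-o(1)$, the last by Lemma \ref{init}. Let $E$ be one of the energies given by the proposition. Define
\[
e_{kl,k'l'}=d\,\Eg(B_{kl}B_{k'l'}-\Gamma_{kl}\Gamma_{k'l'}),\qquad e_k=\sum_{l,k',l'}P_lP_{k'}P_{l'}|e_{kl,k'l'}|^2,
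\]
where $P_l$ are the diagonal entries of $P$. By (A4),
\[
\sum_kP_ke_k=r^2\|D\|_2^2\le r^{2/5}.
\]

There are $\asymp r$ labels $i$ with $|\lambda_i-E|\le\eta$. For such a label let $P'=\eta_2|H-\lambda_i-i\eta_2|^{-1}$, and call the label \emph{good} if
\[
\sum_kP'_ke_k\le r^{-2/5}=\ell^{-80}.
\]
By \eqref{count}, the sum of $P'_k$ over these labels is $\lesssim\ell^{16}P_k$. So the number of bad labels is $\lesssim\ell^{16}r^{4/5}=r^{0.88}$.

Fix a good label $i$. For a diagonal matrix $f$, Cauchy--Schwarz gives
\begin{equation}\label{sharp}
\|P'^{1/2}\Delta[f]P^{1/2}\|_2\le\ell^{-40}\|f\|_\sharp,\qquad\|f\|_\sharp^2=\sum_l\frac{|f_l|^2}{(dP_l)^2}.
\end{equation}
Let $\Pi$ and $\Pi'$ be the spectral projections of $H$ on the intervals of radii $\eta_1$ and $\eta_2$ about $\lambda_i$. Let $i_0$ be the number of eigenvalues below $\lambda_i-\eta_2$. Finally put $\theta=\sqrt{t/m}\,g$.

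\begin{lemma}\label{couple}
The vector $g$ can be coupled to a GUE matrix $\Gamma$ so that the following holds for each fixed $k$, with probability $1-o(1)$ uniformly in good $i$. The $k$ gaps following the $i$-th eigenvalue of $H(\theta)$ agree, up to $o(1/d)$, with those following the $(i-i_0)$-th eigenvalue of $\Pi'(H+\sqrt t\,\Gamma)\Pi'$ on the range of $\Pi'$.
\end{lemma}
\begin{proof}
All estimates on random quantities below hold with probability $1-o(1)$.

\emph{Linearization.} Let $Q=|H-\lambda_i-i\eta_1|^{-1/2}$, so that $\eta_1Q^2\le P'\le CP$. We have $Q^2\le CV+f$, where $f=Q^21_{|H-\lambda_i|\le\eta}$. By \eqref{count}, $\av f+\|f\|_\sharp\lesssim1$. Then \eqref{a1} and \eqref{sharp} give $\|\Eg(QBQ)^2\|\lesssim1/\eta_1$. By the Khintchine inequality,
\begin{equation}\label{QBQ}
\sqrt t\,\|QBQ\|\lesssim(t/\eta_1)^{1/2}=\ell^{-3/2}.
\end{equation}
Expand $H(\theta)$ to second order in $\theta$, noting that $\sum_j|\theta_j|\le N^{-1/2+o(1)}$. Every $A_S$ has norm at most $\sqrt N$, so by \eqref{H} the third derivatives along the segment are $N^{o(1)}$. The remainder thus has norm at most $N^{-3/2+o(1)}$. The centred second derivatives are controlled by (A5). Hence, up to a scalar matrix, which does not affect gaps,
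\[
H(\theta)=H+\Xi,\qquad\|Q(\Xi-\sqrt tB)Q\|\le N^{-1/3}.
\]

\emph{The Schur complement.} For real $z$ with $|z-\lambda_i|\le\eta_1/2$, let $\mathcal G(z)=(1-\Pi)(H-z)^{-1}$. Then $|\mathcal G(z)|\le CQ^2$. By \eqref{QBQ}, the block of $H+\Xi-z$ on the range of $1-\Pi$ is invertible and has the same inertia as for $\Xi=0$. By the Neumann series, its Schur complement is
\begin{equation}\label{schur}
\Pi\big(H-z+\sqrt tB-tB\mathcal G(z)B\big)\Pi+o(1/d),
\end{equation}
because $\eta_1(\ell^{-3/2})^3=\ell^{-1/2}/d$.

\emph{The distant eigenvalues.} Now let $f=(1-\Pi')\mathcal G(\lambda_i)$. We have $|(1-\Pi')\mathcal G(z)-f|\le C\ell^{-12}Q^2$. So replacing $(1-\Pi')\mathcal G(z)$ by $f$ in \eqref{schur} costs $o(1/d)$. We claim that
\begin{equation}\label{far}
\|\Pi BfB\Pi-\av f\Pi\|\lesssim\ell^{-4}.
\end{equation}
The mean of this matrix is $\Pi\Delta[G_0]\Pi+\Pi\Delta[f-G_0]\Pi$. The first term is $\lesssim\eps$ by (A2). Outside the range of $\Pi'$ we have $|(f-G_0)_l|\le CP_l|f_l|$, and inside it $|(f-G_0)_l|\le1/\eta$. Also $d^{-2}\sum_lf_l^2\lesssim\ell^{-16}$ by \eqref{count}. Thus $\|f-G_0\|_\sharp\lesssim1$, and \eqref{sharp} bounds the second term by $L^C\ell^{-40}$.

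By Wick's formula, the variance of the $(k,k')$ entry is
\[
\sum_{l,l'}f_lf_{l'}\big(\Eg B_{kl}B_{l'k}\;\Eg B_{lk'}B_{k'l'}+\Eg B_{kl}B_{k'l'}\;\Eg B_{lk'}B_{l'k}\big).
\]
Since $|f_l|\le CdP_l$, this is $\lesssim d^{-2}\sum_lf_l^2+e_k+e_{k'}\lesssim\ell^{-16}$. There are $O(\ell^8)$ entries, and \eqref{far} follows.

\emph{Comparison.} As $t\ell^{-4}=\ell^{-3}/d$, the matrix \eqref{schur} agrees up to $o(1/d)$, uniformly in $z$, with the corresponding Schur complement for
\[
H'=\Pi'(H+\sqrt tB)\Pi'-t\av f\Pi' .
\]
Here the shift $t\av f$ changes $\mathcal G$ by a relative amount $\lesssim\ell^{-3}$, which again costs $o(1/d)$. Inertia is additive over a block and its Schur complement, and the exact Schur complements have $z$-derivative at most $-1$. So the eigenvalues of $H+\Xi$ and of $H'$ within $\eta_1/4$ of $\lambda_i$ agree up to $o(1/d)$, with labels shifted by $i_0$. This range includes the labels $i,\dots,i+k$, by \eqref{count} and because \eqref{schur} equals $\Pi(H-z)\Pi+o(\eta_1)$.

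Finally, $\sqrt d\,\Pi'\Gamma\Pi'$ is a standard Gaussian vector in the space of Hermitian matrices on the range of $\Pi'$. Since $i$ is good, the covariance of $\sqrt d\,\Pi'B\Pi'$ differs from the identity by $\lesssim\ell^{-40}$ in Hilbert--Schmidt norm. Couple the two through the square root of this covariance. Then $\sqrt t\,\|\Pi'(B-\Gamma)\Pi'\|=o(1/d)$, and Weyl's inequality completes the proof.
\end{proof}

\subsection{Convergence of the gaps}
We recall the gap universality theorem of Landon and Yau \cite[Sections 2.3 and 3.2]{LY} in its complex Hermitian form. Let $V'$ be a deterministic $d'\times d'$ diagonal matrix of bounded norm, with Stieltjes transform $m_{V'}$. Suppose that $\Im m_{V'}(x+iy)\asymp1$ for $|x|<g_*$ and $y_*\le y\le10$, where
\[
y_*\ge1/d',\qquad d'^{\,c}y_*\le t'\le d'^{\,-c}g_*,\qquad g_*\le d'^{\,-c}.
\]
Let $\rho_{fc}$ be the free convolution of the spectral distribution of $V'$ with the semicircle law of variance $t'$. Then $\rho_{fc}\asymp1$ on $(-g_*/2,g_*/2)$. Suppose that the $j$-th quantile $\gamma_j$ of $\rho_{fc}$ lies in this interval. Then any fixed number of gaps following the $j$-th eigenvalue of $V'+\sqrt{t'}\,\mathrm{GUE}$, multiplied by $d'\rho_{fc}(\gamma_j)$, have asymptotically the law of the normalized GUE gaps at index $j$. The latter law is asymptotically independent of the bulk index \cite{EY}, and so converges to that of $(\mathsf s_1,\mathsf s_2,\dots)$.

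We apply this to $\Pi'(H-\lambda_i+\sqrt t\,\Gamma)\Pi'/\eta_2$. By \eqref{count},
\[
d'=(2+o(1))\,d\eta_2\rho_{sc}(\lambda_i)\asymp\ell^{16},\qquad t'=\frac{td'}{d\eta_2^2}\asymp\ell^{-15}.
\]
Again by \eqref{count}, the eigenvalues of $V'=\Pi'(H-\lambda_i)\Pi'/\eta_2$ have density $1/2+o(1)$ on all subintervals of $[-1,1]$ of length at least $y_*=\ell^{-31/2}$. The hypotheses therefore hold with $g_*=1/\ell$. Free convolution moves quantiles by at most $2\sqrt{t'}$, so the quantile of index $i-i_0\sim d'/2$ is $o(g_*)$. The equation $m_{fc}(x)=m_{V'}(x+t'm_{fc}(x))$ for the Stieltjes transform of $\rho_{fc}$ shows that $\rho_{fc}=1/2+o(1)$ there.

By Lemma \ref{couple}, the gaps of $H(\theta)$ at a good label, multiplied by $d\rho_{sc}(\lambda_i)$, converge in law to $(\mathsf s_1,\dots,\mathsf s_k)$. This holds conditionally on the circuit and uniformly over good labels. We have $\|H(\theta)-H\|=o(1)$ and $N\int_0^x\psi=d\int_0^{2\sqrt x}\rho_{sc}$. So this normalization agrees asymptotically with the unfolding in Theorem \ref{main}.

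The eigenvalues $\lambda_{N+i}$ with $i\in I$ lie in a compact subset of $(0,2)$, and $|I|/r\to\infty$. By Proposition \ref{prop} and \eqref{count}, used with a smaller $\kappa$, they are covered by $O(|I|/r)$ of the windows $[E-\eta,E+\eta]$. All but $o(|I|)$ of these labels are therefore good. By stationarity, $H(\theta)$ has the same unconditional law as $H$. Writing $F_i=F(y_{i+1}-y_i,\dots,y_{i+k}-y_{i+k-1})$, we obtain
\begin{equation}\label{mean}
\frac1{|I|}\sum_{i\in I}\mathbb EF_i\longrightarrow\bar F:=\mathbb EF(\mathsf s_1,\dots,\mathsf s_k)
\end{equation}
for every $k$ and every bounded continuous $F$.

It remains to remove the expectation. For fixed $M$, the quantity $|M^{-1}\sum_{j<M}F_{i+j}-\bar F|$ is a bounded continuous function of finitely many gaps. Applying \eqref{mean} to it gives
\[
\limsup_{n\to\infty}\mathbb E\Big|\frac1{|I|}\sum_{i\in I}F_i-\bar F\Big|
\le\mathbb E\Big|\frac1M\sum_{j=0}^{M-1}F(\mathsf s_{j+1},\dots,\mathsf s_{j+k})-\bar F\Big| .
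\]
The sine process is ergodic under translations \cite{Sos}, and hence so is its Palm sequence of gaps. The right side thus tends to zero as $M\to\infty$. This proves Theorem \ref{main}.\qed

\begin{remark}
The geometry of the circuit entered only through the moment estimate of Section 2.3. Both theorems therefore hold for any product of $m+1$ independent random unitaries whose laws are invariant under right multiplication by $e^{i\theta\mathsf Z}$, and whose moment operators of degree $m^{31}$ are within $e^{-m^{45}}$ of the Haar ones.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BH} Baer, T., Haah, J.: Random unitary circuits with constant spectral gap. arXiv:2607.20919

\bibitem{BHH} Brand\~ao, F.G.S.L., Harrow, A.W., Horodecki, M.: Local random quantum circuits are approximate polynomial-designs. Commun. Math. Phys. \textbf{346}, 397--434 (2016)

\bibitem{CHM} Chamon, C., Hamma, A., Mucciolo, E.R.: Emergent irreversibility and entanglement spectrum statistics. Phys. Rev. Lett. \textbf{112}, 240501 (2014)

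\bibitem{CEH} Cipolloni, G., Erd\H os, L., Henheik, J.: Eigenstate thermalisation at the edge for Wigner matrices. arXiv:2309.05488

\bibitem{CES} Cipolloni, G., Erd\H os, L., Schr\"oder, D.: Eigenstate thermalization hypothesis for Wigner matrices. Commun. Math. Phys. \textbf{388}, 1005--1048 (2021)

\bibitem{EY} Erd\H os, L., Yau, H.-T.: Gap universality of generalized Wigner and $\beta$-ensembles. J. Eur. Math. Soc. \textbf{17}, 1927--2036 (2015)

\bibitem{Haf} Haferkamp, J.: Random quantum circuits are approximate unitary $t$-designs in depth $O(nt^{5+o(1)})$. Quantum \textbf{6}, 795 (2022)

\bibitem{Has} Hastings, M.B.: Random unitaries give quantum expanders. Phys. Rev. A \textbf{76}, 032315 (2007)

\bibitem{HL} Huang, J., Landon, B.: Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. Probab. Theory Relat. Fields \textbf{175}, 209--253 (2019)

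\bibitem{Hung} Hung, S.-H.: Random quantum circuits beyond moment matching. arXiv:2610.02135

\bibitem{LY} Landon, B., Yau, H.-T.: Convergence of local statistics of Dyson Brownian motion. Commun. Math. Phys. \textbf{355}, 949--1000 (2017); arXiv:1504.03605

\bibitem{LZ} Liu, D.-Z., Zhou, D.-S.: Local statistical properties of Schmidt eigenvalues of bipartite entanglement for a random pure state. Int. Math. Res. Not. \textbf{2011}, 725--766 (2011)

\bibitem{Page} Page, D.N.: Average entropy of a subsystem. Phys. Rev. Lett. \textbf{71}, 1291--1294 (1993)

\bibitem{PHW} Projansky, A.M., Heath, J.T., Whitfield, J.D.: Entanglement spectrum of matchgate circuits with universal and non-universal resources. arXiv:2312.08447

\bibitem{SH} Sen, A., Hunter-Jones, N.: Local random quantum circuits converge to the Porter--Thomas distribution in polynomial depth. arXiv:2610.02125

\bibitem{SCHM} Shaffer, D., Chamon, C., Hamma, A., Mucciolo, E.R.: Irreversibility and entanglement spectrum statistics in quantum circuits. J. Stat. Mech., P12007 (2014)

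\bibitem{SW} von Soosten, P., Warzel, S.: Random characteristics for Wigner matrices. arXiv:1906.10677

\bibitem{Sos} Soshnikov, A.: Determinantal random point fields. Russian Math. Surveys \textbf{55}, 923--975 (2000)

\bibitem{Tropp} Tropp, J.A.: An introduction to matrix concentration inequalities. Found. Trends Mach. Learn. \textbf{8}, 1--230 (2015)

\bibitem{ZYHC} Zhou, S., Yang, Z.-C., Hamma, A., Chamon, C.: Single T gate in a Clifford circuit drives transition to universal entanglement spectrum statistics. SciPost Phys. \textbf{9}, 087 (2020)
\end{thebibliography}
\end{document}
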